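\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\vel}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\bpsi}{\overline{\psi}}

\title{Sensitivity in the Hurst parameter of first passage times of
fractional diffusions: The whole range and the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

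\begin{document}
\maketitle

\begin{abstract}
Let $\tau^H$ be the first passage time at a threshold of an elliptic
one-dimensional stochastic differential equation driven by a fractional
Brownian motion with Hurst parameter $H$. Richard and Talay proved that
$\EE e^{-\lambda\tau^H}$ differs from its Brownian value by
$O(|H-\frac12|)$ when $H>\frac14$ and $\lambda$ is large enough.

Under the same hypotheses on the coefficients, we prove that the Laplace
transform and the distribution function of $\tau^H$ are locally
Lipschitz in $H$ on all of $(0,1)$, for every $\lambda>0$ and every time
horizon, uniformly in the initial condition. As $\lambda\to0$ the
Lipschitz constant is $O(\lambda^{-1/2})$ for $H\le\frac12$ and
$O(\lambda^{H-1}\sqrt{\log(1/\lambda)})$ for $H>\frac12$. Periodic
drifts show that the first rate is optimal, and that the second is
optimal up to the logarithmic factor. For zero or uniformly positive
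drifts the constant does not depend on $\lambda$.
\end{abstract}

\section{Introduction}

The Hurst parameter of a fractional model has to be estimated from data.
One therefore needs to know how an error on $H$ affects the quantities
that the model predicts. First passage times are a demanding case, since
they are discontinuous functionals of the path and involve arbitrarily
long time intervals.

The closest earlier work is that of Richard and Talay \cite{RT}. Let
$\tb$ be the drift after the Lamperti transform and
$\widetilde\lambda:=\lambda-|\tb'|_\infty$. Their Theorem~5.2 states
that, for $H\in(\frac14,1)$ and $\widetilde\lambda>0$,
\begin{equation}\label{eq:RT}
\big|\EE e^{-\lambda\tau^H}-\EE e^{-\lambda\tau^{1/2}}\big|
\le C_H\,|H-\tfrac12|\,\frac{(1+\lambda)^2}{1\wedge\widetilde\lambda^3}
\,\mathcal M,
\end{equation}
where $\mathcal M$ decays rapidly in $\lambda$ and in the distance to
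the threshold. They leave open the comparison of two arbitrary Hurst
parameters. They also leave open the uniformity as $\lambda\to0$, both
for fractional Brownian motion itself (\cite[Rem.~5.5]{RT},
\cite[Sec.~3]{RTconf}) and for uniformly positive drifts when
$H>\frac12$ (\cite[Rem.~6.8]{RT}). We know of no later improvement of
\eqref{eq:RT}.

Several related works treat other functionals. Koch and Neuenkirch
\cite{KN} proved that the Mandelbrot--Van Ness field is smooth in $H$.
Haress and Richard \cite{HR} obtained long time pathwise estimates for
contractive drifts. Dung \cite{Dung} bounded the Kolmogorov distance
between exponential functionals, and Bisewski, D\k{e}bicki and Rolski
\cite{BDR} differentiated sup-functionals of drifted fractional Brownian
motion at $H=\frac12$. Formal expansions of first passage laws around
$H=\frac12$ can be found in Arutkin, Walter and Wiese \cite{AWW}.

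Below we answer the three questions above. We also remove the conditions
$H>\frac14$ and $\lambda>|\tb'|_\infty$, and we determine the power of
$\lambda$ at which the best Lipschitz constant blows up.

\paragraph{How is the exponential growth in time avoided?}
A pathwise perturbation of the noise may be amplified by a factor
$e^{|\tb'|_\infty t}$. We split the derivative of the solution in $H$
into a part which stays of order one and the response to an adapted
shift of the underlying Brownian motion. The second part is integrated
by parts. This use of a control goes back to Bismut \cite{Bismut} and,
in approximate form, to Hairer and Mattingly \cite{HM}. For $H<\frac12$
the obvious control costs $T^{1-H}$ on $[0,T]$. The main new ingredient
is a corrector which cancels the conditional mean of the control and
lowers its cost to $\sqrt T$. Our lower bounds use the fact that
fractional noise creates a current in an asymmetric periodic potential.
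This was observed numerically by Ai, He and Zhong \cite{AHZ}; we prove
it for weak potentials.

\paragraph{Organization of the paper.}
The results are stated in Section~\ref{sec:main}.
Section~\ref{sec:prelim} sets up the stochastic calculus and constructs
the corrector. The main theorem is proven in Section~\ref{sec:proof}, its
uniform versions in Section~\ref{sec:weak}, and its optimality in
Section~\ref{sec:opt}. Appendix~\ref{app} contains a deterministic
computation.

\paragraph{Notations.}
We fix a compact interval $\I\subset(0,1)$ and write $\|\cdot\|_p$ for
the norm of $L^p(\Omega)$, with $p\ge2$ unless specified. Except where
stated, the positive constants $c$ and $C$ depend only on $\I$ and on
upper bounds for $\mu:=|\tb|_\infty$ and $L:=|\tb'|_\infty$.

\section{Main results}\label{sec:main}

For $x_0<1$ consider
\begin{equation}\label{eq:SDE}
X^H_t=x_0+\int_0^tb(X^H_s)\,ds+\int_0^t\sigma(X^H_s)\circ dB^H_s,
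\qquad \tau^H:=\inf\{t\ge0:X^H_t=1\},
\end{equation}
under the hypotheses of \cite{RT}:
\begin{itemize}
\item[(H1)] $b\in\mathcal C^1_b(\R)$ and $\sigma\in\mathcal C^2_b(\R)$;
\item[(H2)] $\inf|\sigma|>0$.
\end{itemize}
By symmetry of $B^H$ we may suppose $\sigma>0$. Set
$F(x):=\int_{x_0}^xdz/\sigma(z)$, $\tb:=(b/\sigma)\circ F^{-1}$ and
$m:=F(1)>0$. By \cite[Prop.~3.2]{RT}, for $H>\frac14$ one has
$X^H=F^{-1}(Y^H)$, where
\begin{equation}\label{eq:Y}
Y^H_t=B^H_t+\int_0^t\tb(Y^H_s)\,ds.
\end{equation}
For $H\le\frac14$ we take this formula, which gives the Doss--Sussmann
solution, as the definition of $X^H$. Thus $\tau^H$ is the hitting time
of $m$ by $Y^H$. Write
\[
P_H(T):=\PP(\tau^H\le T),\qquad
\Lap_H(\lambda):=\EE e^{-\lambda\tau^H},\qquad
\Lambda_H(\lambda):=\log\frac e{\Lap_H(\lambda)}.
\]
The rates are expressed with $\psi(x):=x\log(e/x)$,
$\ell(T):=\log(e+1/T)$ and
\[
\gamma(H):=\tfrac12\wedge(1-H),\qquad
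\rho_H(T):=(1+T)^{\gamma(H)}\sqrt{1+(2H-1)_+\log(1+T)}.
\]
The ratio $\rho_H(T)/\sqrt{1+T}$ equals $\sqrt{(1+y)e^{-y}}$ with
$y=(2H-1)_+\log(1+T)$. It is therefore at most $1$, and nonincreasing in
both $H$ and $T$.

\begin{theorem}\label{th:main}
Assume (H1)--(H2). For all $x_0<1$, $T>0$ and $\lambda>0$, the maps
$H\mapsto P_H(T)$ and $H\mapsto\Lap_H(\lambda)$ are Lipschitz on $\I$.
For almost every $H\in\I$,
\begin{align}
|\partial_HP_H(T)|&\le C\,\big(\ell(T)+\rho_H(T)\big)\,\psi(P_H(T)),
\label{eq:mainP}\\
|\partial_H\Lap_H(\lambda)|&\le
C\,\big(\log(e+\lambda)+\rho_H(\Lambda_H(\lambda)/\lambda)\big)\,
\psi(\Lap_H(\lambda)).\label{eq:mainL}
\end{align}
In particular, for all $H<H'$ in $\I$,
\begin{equation}\label{eq:mainLip}
|\Lap_{H'}(\lambda)-\Lap_H(\lambda)|\le C\,(H'-H)\,
\big(\log(e+\lambda)+\rho_H(1/\lambda)\big)
\sup_{h\in[H,H']}\Lap_h(\lambda)\Lambda_h(\lambda)^{3/2}.
\end{equation}
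The constant $C$ depends only on $\I$, $|\tb|_\infty$ and
$|\tb'|_\infty$.
\end{theorem}

The supremum in \eqref{eq:mainLip} is bounded by a universal constant.
It replaces the factor $\mathcal M$ of \eqref{eq:RT} by the Laplace
transform itself, up to a logarithm. Remark~\ref{rk:large} gives its
explicit decay and shows that \eqref{eq:mainL} is sharp as
$\lambda\to\infty$.

Our second result gives bounds that are uniform in $T$ and $\lambda$.

\begin{theorem}\label{th:unif}
Assume (H1)--(H2) and one of the following conditions:
\begin{itemize}
\item[(i)] $\sup_{H\in\I}\sup_{t>0}t^\vartheta\,\PP(\tau^H>t)<\infty$
for some $\vartheta>\max_\I\gamma$, for instance $\vartheta>\frac12$;
\item[(ii)] $\inf\tb>0$;
\item[(iii)] $b\equiv0$.
\end{itemize}
Then there is $C'$, depending on $\I,b,\sigma,x_0$, such that for all
$H,H'\in\I$,
\[
\sup_{\lambda>0}|\Lap_H(\lambda)-\Lap_{H'}(\lambda)|
\le\sup_{T>0}|P_H(T)-P_{H'}(T)|\le C'\,|H-H'|.
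\]
In case (iii) one can take $C'=C(1+|\log m|)$.
\end{theorem}

Our last result shows that the exponent $\gamma(H)$ in
Theorem~\ref{th:main} cannot be lowered at any $H$, and that
Theorem~\ref{th:unif} is false under (H1)--(H2) alone. Let $\mathcal P$
be the set of $2\pi$-periodic $\mathcal C^1$ functions $b$ with
$|b|_\infty\le1$ and $|b'|_\infty\le1$.

\begin{theorem}\label{th:opt}
Let $\sigma\equiv1$.
\begin{itemize}
\item[(a)] For every $H_0\in(0,1)$ there is $A>0$ with the following
property. For each small enough $\lambda>0$ there are $b\in\mathcal P$
and $x_0<1$ such that, with $H:=H_0+A\lambda^{\gamma(H_0)}$,
\[
|\Lap_H(\lambda)-\Lap_{H_0}(\lambda)|\ge\tfrac12
\quad\text{and}\quad|P_H(1/\lambda)-P_{H_0}(1/\lambda)|\ge\tfrac12.
\]
When $H_0=\frac12$, the drift can be chosen independently of $\lambda$.
\item[(b)] There is $b\in\mathcal C_b^\infty(\R)$ such that, for $x_0=0$,
$\ \liminf_{H\downarrow1/2}\ \sup_{\lambda>0}
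|\Lap_H(\lambda)-\Lap_{1/2}(\lambda)|>0$.
\end{itemize}
\end{theorem}

\section{Stochastic calculus and the derivative in the Hurst parameter}
\label{sec:prelim}

\subsection{Elements of Malliavin calculus}

We drop the index $H$ when possible. Let $W$ be a two-sided Brownian
motion, let $\F_t$ be generated by its increments before $t$, and write
$W(u):=\int u\,dW$. All the noises are built from $W$ by
\[
B^H_t=\int_\R\big(k(t-r)-k(-r)\big)\,dW_r,\qquad
k(x):=\chi_H\,x^{H-1/2}\one_{x>0},
\]
where the normalizing constant $\chi_H>0$ is smooth in $H$. A dot
denotes $\partial_H$. The map $H\mapsto B^H_t$ is smooth in every $L^p$,
locally uniformly in $t$ (see also \cite{KN}). The Gaussian process
$\dot B$ has stationary increments, and $(\dot B_{ts})_s$ has the law of
$t^H(\dot B_s+B_s\log t)_s$. With Dudley's entropy bound, this gives
\begin{equation}\label{eq:Bdot}
\|\dot B_t\|_2+\EE\sup_{0\le s\le t}|\dot B_s|\le C\,t^H(1+|\log t|).
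\end{equation}

Set $a_t:=\tb'(Y_t)$ and $J_{s,t}:=\exp\int_s^ta_r\,dr$. For a
continuous path $h$, the solution of $\varphi=h+\int_0^\cdot a\varphi$ is
\[
\Sol h(t):=h_t+\int_0^tJ_{s,t}\,a_sh_s\,ds.
\]
If $h$ is absolutely continuous, then
$\Sol h(t)=J_{0,t}h_0+\int_0^tJ_{s,t}h'_s\,ds$. Since
$\tb\in\mathcal C_b^1$, Gronwall's lemma shows that
$\partial_HY_t=\Sol\dot B(t)$ in $L^2$.

Let $D$ be the Malliavin derivative with respect to $W$ and
$D_u:=\langle D\,\cdot,u\rangle_{L^2(\R)}$; we refer to \cite{Nualart}.
For $u$ supported in $\R_+$,
\[
D_uY_t=\Sol Ku(t),\qquad\text{where }Ku(t):=\int_0^tk(t-r)u_r\,dr.
\]
If $u$ is adapted and square integrable, then
$\EE D_u\Theta=\EE[\Theta\,W(u)]$ for all $\Theta\in\mathbb D^{1,2}$.
Note that $K=\overline\chi_HI^{H+1/2}$, where $I^\alpha$ is the
Riemann--Liouville integral and
$\overline\chi_H:=\chi_H\Gamma(H+\frac12)$.

For $0\le r<s$, let $h^{r,s}$ be equal to $0$ before $r$, equal to $1$
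after $s$, and affine in between. Then
\begin{equation}\label{eq:ramp}
h^{r,s}=Ku^{r,s},\qquad
c\,(s-r)^{-H}\le|u^{r,s}|_{L^2(\R)}\le C\,(s-r)^{-H},
\end{equation}
where $u^{r,s}(t)$ is a constant multiple of
$\big((t-r)_+^{1/2-H}-(t-s)_+^{1/2-H}\big)/(s-r)$.

We call \emph{Gaussian supremum} an integrable variable
$M=\sup_i|W(f_i)|$, with countably many deterministic $f_i$. It belongs
to $\mathbb D^{1,2}$, and by Gaussian concentration
\begin{equation}\label{eq:Gsup}
|DM|_{L^2(\R)}\le\sup_i|f_i|_{L^2(\R)}\le C\,\EE M,\qquad
\|M\|_p\le C\sqrt p\;\EE M.
\end{equation}
We use the Burkholder--Davis--Gundy inequality in the form
\begin{equation}\label{eq:BDG}
\|W(u)\|_p\le C\sqrt p\,\Big(\int\|u_r\|_p^2\,dr\Big)^{1/2}
\qquad(u\text{ adapted}).
\end{equation}
The function $\psi$ is increasing and concave on $[0,1]$. Set
$\bpsi(x):=\psi(x\wedge(1-x))$.

\begin{lemma}\label{lem:holder}
Let $\Theta$ take values in $[0,1]$. There is $p\ge2$, depending only on
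$\EE\Theta$, such that every centered $w$ with $\|w\|_p\le Ap$ satisfies
$|\EE[\Theta w]|\le4A\,\bpsi(\EE\Theta)$.
\end{lemma}

\begin{proof}
Replacing $\Theta$ by $1-\Theta$ if necessary, we may suppose
$0<x:=\EE\Theta\le\frac12$. For $p:=2\log(e/x)$, H\"older's inequality
gives $|\EE[\Theta w]|\le x^{1-1/p}Ap\le2xAp$.
\end{proof}

\subsection{A decomposition of $\dot B$}

Fix a smooth function $\varsigma$ equal to $1$ on $[0,\frac12]$ and to
$0$ on $[1,\infty)$. Fix a smooth nonnegative bump supported in
$[\frac12,1]$, and let $\omega$ be its multiple with $\int k\omega=1$.
The kernel
\[
z:=\dot k\,\varsigma-\Big(\int k\,\dot k\,\varsigma\Big)\omega
\]
is supported in $[0,1]$ and satisfies $\int kz=0$. The function
$\dot k-z$ is smooth on $\R$, vanishes on $(-\infty,\frac12]$, and has
its first two derivatives in $L^2(\R)$. Hence
\[
Z_t:=\int z(t-r)\,dW_r,\qquad \zeta_t:=\int(\dot k-z)'(t-r)\,dW_r
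\]
are adapted stationary Gaussian processes with variances at most $C$.
By the stochastic Fubini theorem,
\begin{equation}\label{eq:dec}
\dot B_t=Z_t-Z_0+\int_0^t\zeta_s\,ds.
\end{equation}
Together with \eqref{eq:Bdot}, this yields
\begin{equation}\label{eq:Zinc}
\|Z_t-Z_s\|_2+\|\zeta_t-\zeta_s\|_2\le C\,|t-s|^H\ell(|t-s|),
\qquad|t-s|\le1.
\end{equation}

\subsection{The corrector}

\begin{proposition}\label{prop:corr}
Let $H\le\frac12$. There is an adapted process $V_s=\int_0^sV'_r\,dr$
such that $\|V_s\|_p+\|V_s'\|_p\le C\sqrt p$ for all $s$, and such that
$U:=Z-V$ satisfies, for all $s\ge1$,
\begin{equation}\label{eq:centered}
\EE[a_sU_s\mid\F_{s-1}]=0,\qquad
\EE[\,|U_s|^p\mid\F_{s-1}]\le(C\sqrt p)^p.
\end{equation}
\end{proposition}

\begin{proof}
We write $U_s=W(u)$ for an adapted direction $u$ which does not move
$Y_s$. Set $\epsilon:=\frac32H\in(0,\frac34]$.

\smallskip\noindent\emph{Step 1: Two deterministic functions.}
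For $x\ge0$ let $R(x):=\int_0^\infty k(y)z(x+y)\,dy$. This function is
continuous, is $\mathcal C^1$ on $(0,\infty)$, and vanishes at $0$ and on
$[1,\infty)$. Since $|z'(y)|\le Cy^{(H-3)/2}$,
\[
|R'(x)|\le C\int_0^\infty y^{H-1/2}(x+y)^{(H-3)/2}\,dy\le
Cx^{\epsilon-1},\qquad |R(x)|\le Cx^\epsilon.
\]
The function $\eta(x):=1-\int_0^\infty k(y)\omega(x+y)\,dy$ is smooth on
$[0,1]$ and $\eta(0)=0$. Thus $|\eta(x)|\le Cx\le Cx^\epsilon$.

\smallskip\noindent\emph{Step 2: The control.}
For $s>0$, let $\varphi(s,\cdot)$ solve on $[0,s]$ the Volterra equation
\begin{equation}\label{eq:volt}
\varphi(s,t)=R(s-t)+\int_0^ta_r\,\varphi(s,r)\,
\eta\Big(\frac{s-t}{s-r}\Big)dr,
\end{equation}
and define
\[
v(s,t):=\int_0^ta_r\,\varphi(s,r)\,(s-r)^{-H-1/2}\,
\omega\Big(\frac{s-t}{s-r}\Big)dr.
\]
Both are $\F_t$-measurable, vanish for $t\le s-1$, and are
$\mathcal C^1$ in $s\in(t,\infty)$. Gronwall's lemma, applied on
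$[(s-1)_+,s)$ to $|\varphi(s,t)|(s-t)^{-\epsilon}$, gives
$|\varphi(s,t)|\le C(s-t)^\epsilon$. Differentiating \eqref{eq:volt}, we
get
\[
|\partial_s\varphi(s,t)|\le C(s-t)^{\epsilon-1}
+C\int_{(s-1)_+}^t\big(|\partial_s\varphi(s,r)|+(s-r)^{\epsilon-1}\big)dr,
\]
whence $|\partial_s\varphi(s,t)|\le C(s-t)^{\epsilon-1}$. Only the $r$
with $s-t\le s-r\le2(s-t)$ contribute to $v$. Therefore
\begin{equation}\label{eq:v}
|v(s,t)|\le C(s-t)^{(H+1)/2},\qquad
|\partial_sv(s,t)|\le C(s-t)^{(H-1)/2}.
\end{equation}
These bounds are deterministic and square integrable over $t\in[s-1,s]$.
Set
\[
V_s:=\int_0^sv(s,t)\,dW_t,\qquad V'_s:=\int_0^s\partial_sv(s,t)\,dW_t.
\]
Since $v(t+,t)=0$, the stochastic Fubini theorem gives $V=\int_0^\cdot V'$.
All the moment bounds follow from \eqref{eq:v}, \eqref{eq:BDG} and the
conditional version of \eqref{eq:BDG}.

\smallskip\noindent\emph{Step 3: The cancellation.}
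Let $s\ge1$ and $u_t:=(z(s-t)-v(s,t))\one_{[s-1,s)}(t)$, so that
$U_s=W(u)$. By Fubini's theorem and the homogeneity of $k$, for $t\le s$,
\[
Ku(t)=R(s-t)-\int_0^ta_r\,\varphi(s,r)
\Big(1-\eta\Big(\frac{s-t}{s-r}\Big)\Big)dr.
\]
Comparing with \eqref{eq:volt}, we see that $\varphi(s,\cdot)=\Sol Ku$.
Hence $D_uY_s=\varphi(s,s)=0$, because $R(0)=\eta(0)=0$. If $\xi$ is a
bounded smooth $\F_{s-1}$-measurable variable, then also $D_u\xi=0$. For
$f\in\mathcal C^1_b$ we obtain
$\EE[\xi f(Y_s)U_s]=\EE D_u(\xi f(Y_s))=0$. This identity extends to
$f=\tb'$ by bounded pointwise approximation.
\end{proof}

For $H>\frac12$ we set $V:=0$ and $U:=Z$.

\section{Sensitivity of the law of first passage times}\label{sec:proof}

Theorem~\ref{th:main} will follow from a more precise estimate.

\begin{proposition}\label{prop:key}
For $T>0$ and $i\in\mathbb N$, let
$q_i:=\PP(i-1<\tau^H\le(i+1)\wedge T)$ and
\[
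\mathcal E_H(T):=\ell(T)\,\psi(P_H(T\wedge1))+\sum_{0\le i<T}\psi(q_i)
+\rho_H(T)\,\bpsi(P_H(T)).
\]
Then $|P_{H'}(T)-P_H(T)|\le C\int_H^{H'}\mathcal E_h(T)\,dh$ for all
$H<H'$ in $\I$.
\end{proposition}

\subsection{An error decomposition}

Fix $T>0$ and $n\ge1$. Let $\mathcal T:=\{T/n,2T/n,\dots,T\}$. Let $\phi$
be smooth and nonincreasing, equal to $1$ on $(-\infty,m]$ and to $0$ on
$[m+1/n,\infty)$. Define
\[
\Phi_t:=1-\prod_{\theta\in\mathcal T,\ \theta\le t}\phi(Y_\theta),\qquad
\nu:=\sum_{\theta\in\mathcal T}
\frac{\partial\Phi_T}{\partial Y_\theta}\,\delta_\theta.
\]
The random measure $\nu$ is nonnegative, and
$0\le\Phi_t\le\one_{\tau\le t}$.

For each $t\le T$ one has $\Phi_t\to\one_{\tau\le t}$ a.s. as
$n\to\infty$. To see this, it suffices to check that
$\PP(\max_{[0,t]}Y=m)=0$. Write $B=B^\perp+Gh^{0,1}$, where
$G:=W(u^{0,1})/|u^{0,1}|_{L^2}^2$ is independent of $B^\perp$. Given
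$B^\perp$, each $Y_s$ with $s>0$ is strictly increasing in $G$, so at
most one value of $G$ makes the maximum equal to $m$.

We have $\partial_H\EE\Phi_T=\EE\int\Sol\dot B\,d\nu$, and \eqref{eq:dec}
gives
\[
\Sol\dot B(t)=Z_t-Z_0J_{0,t}-V_t+\int_0^tJ_{s,t}\,g_s\,ds,\qquad
g:=aU+\zeta+V'.
\]
Consequently $|\partial_H\EE\Phi_T|\le I_1+I_2+|I_3|$, where
\begin{align*}
I_1&:=\EE\int_{(0,1]}|Z_t-Z_0J_{0,t}|\,\nu(dt),\\
I_2&:=\EE\int_{(1,\infty)}\big(|Z_t|+|Z_0|J_{0,t}\big)\nu(dt)
+\EE\int|V_t|\,\nu(dt),\\
I_3&:=\EE\int\Big(\int_0^tJ_{s,t}\,g_s\,ds\Big)\nu(dt).
\end{align*}

The next lemma bounds the mass of $\nu$ on a time block in terms of the
probability that the passage occurs near that block. Summing over blocks
is in the spirit of Nazarov's bound for the Gaussian perimeter of a
polytope (see \cite{KOS}).

\begin{lemma}\label{lem:block}
Let $0\le r<t$. If $u$ vanishes before $r$, and $Ku$ is absolutely
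continuous and nondecreasing on $[0,t]$, then
\begin{equation}\label{eq:block0}
\int_{(r,t]}\Sol Ku\,d\nu\le D_u(\Phi_t-\Phi_r).
\end{equation}
For every Gaussian supremum $M$ and every $s>r$,
\begin{equation}\label{eq:block}
\EE\Big[M\int_{(r,t]}\Sol h^{r,s}\,d\nu\Big]\le
C\,(s-r)^{-H}\;\EE M\;\bpsi\big(\EE[\Phi_t-\Phi_r]\big).
\end{equation}
\end{lemma}

\begin{proof}
The path $\Sol Ku$ vanishes on $[0,r]$ and is nonnegative on $[r,t]$.
For $\theta\in(r,t]$ one has
$\partial\Phi_t/\partial Y_\theta\ge\partial\Phi_T/\partial Y_\theta$,
since $0\le\phi\le1$. This proves \eqref{eq:block0}. For $u=u^{r,s}$ and
$\Theta=\Phi_t-\Phi_r$, duality gives $\EE[MD_u\Theta]=\EE[\Theta w]$
with the centered variable $w=MW(u)-D_uM$. It remains to apply
\eqref{eq:ramp}, \eqref{eq:Gsup} and Lemma~\ref{lem:holder}.
\end{proof}

\subsection{Estimate on $I_1$}

\begin{lemma}\label{lem:small}
Let $0<t\le1$ and $x:=mt^{-H}$. Then
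\[
c\,e^{-x^2}\le P(t)\le C\,e^{-x^2/8},\qquad 1-P(t)\le C\,x^c.
\]
If $b\equiv0$, these bounds hold for all $t>0$.
\end{lemma}

\begin{proof}
By scaling, $\PP(B_1\ge x+\mu)\le P(t)\le\PP(\max_{[0,1]}B\ge x-\mu)$.
The first two bounds follow, since Gaussian concentration gives
\begin{equation}\label{eq:borell}
\PP\big(\max\nolimits_{[0,1]}B\ge y\big)\le Ce^{-y^2/4},\qquad y\ge0.
\end{equation}
For the last one we may suppose $x<1$. The standard Gaussian variables
$\xi_j:=(2^{-j}t)^{-H}B_{2^{-j}t}$ have covariances at most
$C2^{-|i-j|(H\wedge(1-H))}$, so their covariance operator has norm at
most $C$. Let $d\ge\log_2(1/x)$ be the number of $j\ge0$ with
$2^{jH}x\le1$. The variable $\sum_{j<d}(\xi_j-1-\mu)_+$ vanishes on
$\{\tau>t\}$. It has mean at least $cd$ and is a $C\sqrt d$-Lipschitz
function of a standard Gaussian vector. By concentration it vanishes
with probability at most $e^{-cd}$.
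\end{proof}

Let $t_j:=2^{-j}(T\wedge1)$ and
$M_j:=\sup_{0\le t\le t_j}|Z_t-Z_0|\vee t_j|Z_0|$. By \eqref{eq:Zinc}
and Dudley's bound, $\EE M_j\le Ct_j^H\ell(t_j)\le Ct_j^H(1+j)\ell(T)$.
On $(t_{j+1},t_j]$ we have $|Z_t-Z_0J_{0,t}|\le CM_j$ and
$\Sol h^{0,t_{j+1}}\ge e^{-L}$. Apply \eqref{eq:block} with $r=0$ and
$s=t_{j+1}$, once with $t=t_j$ and once with $t=t_0$. This gives
\[
I_1\le C\,\ell(T)\sum_{j\ge0}(1+j)
\min\big\{\psi(P(t_j)),\ \bpsi(\EE\Phi_{t_0})\big\}.
\]
Put $x:=mt_0^{-H}$. By Lemma~\ref{lem:small},
$\psi(P(t_j))\le C\exp(-4^{jH}x^2/16)$. Thus, for fixed $m$ and $T$, the
series is dominated uniformly in $n$ and $H$. We may therefore let
$n\to\infty$ and replace $\EE\Phi_{t_0}$ by $P(t_0)$.

Suppose $x\ge1$. The terms with $4^{jH}\ge32$ sum to at most
$Ce^{-x^2}\le CP(t_0)$. There are at most $C$ other terms, each bounded
by $C\psi(P(t_0))$.

Suppose $x<1$. Bounding the minimum by the geometric mean, we find that
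the series is at most $Cx^c\log^2(e/x)\le C$. Moreover $P(t_0)\ge c$.

In both cases,
\begin{equation}\label{eq:I1}
\limsup_{n\to\infty}I_1\le C\,\ell(T)\,\psi(P(T\wedge1)).
\end{equation}

\subsection{Estimate on $I_2$}

Set $\Theta_i:=\Phi_{i+1}-\Phi_{(i-1)_+}$, so that $\EE\Theta_i\to q_i$.
We claim that
\begin{equation}\label{eq:I2}
I_2\le C\,\bpsi(\EE\Phi_T)+C\sum_{0\le i<T}\psi(\EE\Theta_i).
\end{equation}
For $t\ge1$ one has $J_{0,t}\le e^L\Sol h^{0,1}(t)$. By
\eqref{eq:block}, the term containing $Z_0$ is at most
$C\bpsi(\EE\Phi_T)$. For $i\ge1$ one has $\Sol h^{i-1,i}\ge e^{-2L}$ on
$(i,i+1]$. Hence \eqref{eq:block} with $M=\sup_{[i,i+1]}|Z|$ gives
$\EE\int_{(i,i+1]}|Z|\,d\nu\le C\psi(\EE\Theta_i)$.

It remains to treat $V$ when $H\le\frac12$. For $i\ge0$ let
$f:=(|V|+|V'|)\one_{[(i-1)_+,i+1]}$ and
$u:=\overline\chi_H^{-1}\one_{[0,i+1]}I^{1/2-H}f$. This process is
adapted and supported in an interval of length at most $2$, and
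$\|u_r\|_p\le C\sqrt p$. So $\|W(u)\|_p\le Cp$. For $t\in(i,i+1]$ we have
\[
e^{2L}\Sol Ku(t)\ge\int_0^tf_s\,ds\ge|V_t|,
\]
where we use $V_0=0$ if $i=0$. By \eqref{eq:block0}, duality and
Lemma~\ref{lem:holder},
$\EE\int_{(i,i+1]}|V|\,d\nu\le C\psi(\EE\Theta_i)$. This proves
\eqref{eq:I2}.

\subsection{Estimate on $I_3$}

We prove that
\begin{equation}\label{eq:I3}
|I_3|\le C\,\rho_H(T)\,\bpsi(\EE\Phi_T).
\end{equation}
By Lemma~\ref{lem:holder}, it is enough to find, for each $p\ge2$, an
adapted $u$ supported in $[0,T]$ such that
$|I_3|\le|\EE[\Phi_TW(u)]|$ and $\|W(u)\|_p\le Cp\,\rho_H(T)$.

\medskip\noindent\underline{The case $H\le\frac12$.}
Let $\alpha:=\frac12-H$ and $u:=\overline\chi_H^{-1}I^\alpha g$ on
$[0,T]$. Then $Ku=\int_0^\cdot g$, so that
$I_3=\EE D_u\Phi_T=\EE[\Phi_TW(u)]$. By \eqref{eq:BDG} it suffices to
show that
\begin{equation}\label{eq:Ialpha}
\sup_{r>0}\|I^\alpha g(r)\|_p\le C\sqrt p.
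\end{equation}
We know that $\|g_s\|_p\le C\sqrt p$, which settles the case $\alpha=0$.
For $\alpha>0$,
\[
I^\alpha g(r)=\frac1{\Gamma(\alpha)}\int_0^r(r-s)^{\alpha-1}g_s\,ds.
\]
The times $s\ge r-1$ contribute at most $C\sqrt p/\Gamma(\alpha+1)$. For
$r>1$, we split the integral over $[0,r-1]$ into two parts.

First consider $aU$. Let
$\xi_i:=\int_{[i,i+1]\cap[0,r-1]}(r-s)^{\alpha-1}a_sU_s\,ds$ for
$0\le i<r-1$. Then $\|\xi_0\|_p\le C\sqrt p$. For $i\ge1$, the variable
$\xi_i$ is $\F_{i+1}$-measurable. By \eqref{eq:centered} it is centered
and sub-Gaussian given $\F_{i-1}$:
\[
\EE[e^{y\xi_i}\mid\F_{i-1}]\le\exp\big(Cy^2(r-i)^{2\alpha-2}\big),
\qquad y\in\R.
\]
The exponent $2\alpha-2=-1-2H$ is summable. Iterating this inequality
separately over even and odd $i$, we get
$\|\sum_i\xi_i\|_p\le C\sqrt p$.

Next consider $\zeta+V'$. Let $\mathcal Z_s:=\int_s^{r-1}(\zeta+V')$. By
\eqref{eq:Bdot}, \eqref{eq:dec} and Proposition~\ref{prop:corr},
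$\|\mathcal Z_s\|_p\le C\sqrt p\,(r-s)^{H+1/4}$. Integration by parts
gives
\[
\int_0^{r-1}(r-s)^{\alpha-1}(\zeta_s+V'_s)\,ds
=r^{\alpha-1}\mathcal Z_0
+(1-\alpha)\int_0^{r-1}(r-s)^{\alpha-2}\mathcal Z_s\,ds.
\]
Its $L^p$ norm is at most
$C\sqrt p\,(r^{-1/4}+\int_1^\infty y^{-5/4}dy)$. This proves
\eqref{eq:Ialpha}.

\medskip\noindent\underline{The case $H>\frac12$.}
Here we use the positivity of $\nu$ and $J$ to replace $g$ by a nearly
constant majorant. Let $\alpha:=H-\frac12$,
$\overline g:=L|Z|+|\zeta|$ and $f:=A\vee\overline g\ge|g|$, with $A$ to
be chosen. The paths of $f$ are H\"older of every order below $H$.
Define on $[0,T]$ the multiple of its Marchaud derivative
\[
u_r:=\frac1{\overline\chi_H\Gamma(1-\alpha)}\Big(\frac{f_r}{r^\alpha}
+\alpha\int_0^r\frac{f_r-f_s}{(r-s)^{1+\alpha}}\,ds\Big).
\]
It is adapted and $Ku=\int_0^\cdot f$. Hence
$|I_3|\le\EE D_u\Phi_T=\EE[\Phi_TW(u)]$.

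We have $|f_r-f_s|\le|\overline g_r-\overline g_s|\,
\one_{\overline g_r\vee\overline g_s>A}$. By \eqref{eq:Zinc} and the
Cauchy--Schwarz inequality, there is $c_1>0$ such that
\[
\|f_r-f_s\|_p\le C\sqrt p\,(1\wedge|r-s|)^{H-1/4}\,e^{-c_1A^2/p}.
\]
Choose $A$ by $c_1A^2=p\,(1+(2H-1)\log(1+T))$. Then
$\|u_r\|_p\le C\big(Ar^{-\alpha}+\sqrt p\,(1+T)^{-\alpha}\big)$, and
\eqref{eq:BDG} gives
$\|W(u)\|_p\le C\sqrt p\,A\,(1+T)^{1-H}\le Cp\,\rho_H(T)$. This completes
the proof of \eqref{eq:I3}.

\subsection{Proofs of Proposition~\ref{prop:key} and
Theorem~\ref{th:main}}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
For fixed $m$ and $T$, the preceding estimates bound
$|\partial_H\EE\Phi_T|$ uniformly in $n$ and $H\in\I$. By \eqref{eq:I1},
\eqref{eq:I2} and \eqref{eq:I3}, its upper limit as $n\to\infty$ is at
most $C\mathcal E_H(T)$. Integrate in $H$ and apply the reverse Fatou
lemma.
\end{proof}

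\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $d:=\lceil T\rceil$. We have $\sum_iq_i\le2P(T)$ and
$\psi(q)\le2\psi(q/2)$. By concavity,
\[
\sum_{0\le i<T}\psi(q_i)\le2d\,\psi(P(T)/d)\le2(1+\log d)\,\psi(P(T))
\le C\rho_H(T)\,\psi(P(T)).
\]
Thus $\mathcal E_H(T)\le C(\ell(T)+\rho_H(T))\psi(P(T))$. This proves
the Lipschitz continuity of $P_H(T)$ and \eqref{eq:mainP}.

Let $S$ be exponentially distributed with parameter $\lambda$, so that
$\Lap=\EE P(S)$. By Proposition~\ref{prop:key}, $\Lap$ is Lipschitz in
$H$, and $|\partial_H\Lap|\le C\,\EE[(\ell(S)+\rho_H(S))\psi(P(S))]$
almost everywhere. The tangent line to $\psi$ at $\Lap$ gives
$\psi(P(S))\le\Lap+\Lambda P(S)$.

Since $\ell$ decreases and $P$ increases,
\[
\EE[\ell(S)P(S)]\le\Lap\;\EE\ell(S),\qquad \EE\ell(S)\le C\log(e+\lambda).
\]
Moreover $\rho_H(S)\le\rho_H(\Lambda/\lambda)(1+(\lambda S-\Lambda)_+)$
and $\EE(\lambda S-\Lambda)_+=e^{-\Lambda}\le\Lap$. Therefore
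\[
\EE[\rho_H(S)P(S)]\le2\Lap\,\rho_H(\Lambda/\lambda),\qquad
\EE\rho_H(S)\le2\rho_H(\Lambda/\lambda).
\]
These bounds give \eqref{eq:mainL}. Finally \eqref{eq:mainLip} follows,
because $\rho_h(\Lambda/\lambda)\le\sqrt\Lambda\,\rho_H(1/\lambda)$ for
$h\ge H$ and $\Lambda\ge1$.
\end{proof}

\begin{remark}\label{rk:large}
Take $t:=\frac m{2\mu}\wedge(m^2/\lambda)^{1/(1+2H)}$ in the inequality
$\Lap\le P(t)+e^{-\lambda t}$ and use \eqref{eq:borell}. One gets
\[
\Lap_H(\lambda)\le C\exp\Big(-\tfrac1{16}\min\Big\{\frac{\lambda m}{2\mu},
\ m^{\frac2{1+2H}}\lambda^{\frac{2H}{1+2H}}\Big\}\Big).
\]
Now let $b\equiv0$, $m=1$ and $\lambda\ge1$. Since also
$\Lap\ge e^{-\lambda t}\PP(B_t\ge1)$, the quantity $\Lambda_H(\lambda)$
is comparable to $\lambda^{2H/(1+2H)}$. As $\lambda\to\infty$, the
average of $|\partial_H\Lap|/\psi(\Lap)=|\partial_H\log\Lambda|$ over any
fixed interval of values of $H$ is thus at least $c\log\lambda$. This
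matches \eqref{eq:mainL}.
\end{remark}

\section{Application to weak convergence rates}\label{sec:weak}

\begin{proof}[Proof of Theorem~\ref{th:unif}]
The first inequality follows from $\Lap=\EE P(S)$.

(i) We check that $\mathcal E_H(T)$ is bounded on $\I\times(0,\infty)$.
Its first term is bounded by Lemma~\ref{lem:small}. Its last term is at
most $\rho_H(T)\psi(\PP(\tau>T))$, which is bounded since
$\vartheta>\max_\I\gamma$. For the middle term, the tangent line to
$\psi$ at $(i+2)^{-2}$ gives $\psi(q_i)\le(i+2)^{-2}+2q_i\log(i+2)$.
Hence $\sum_i\psi(q_i)\le1+4\,\EE\log(3+\tau)$, which is bounded.

(ii) If $\tb\ge b_0>0$, then $\PP(\tau>t)\le\PP(t^HB_1\le m-b_0t)$. So
(i) holds.

(iii) Here $\Sol$ is the identity and
$\partial_H\EE\Phi_T=\EE\int\dot B\,d\nu$. Let $t_j:=2^{-j}T$ and
$x_j:=mt_j^{-H}$. Apply \eqref{eq:block} with $r=0$, $s=t_{j+1}$,
$t=t_j$ and $M=\sup_{[0,t_j]}|\dot B|$. By \eqref{eq:Bdot} and
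Lemma~\ref{lem:small},
\begin{align*}
\limsup_{n\to\infty}|\partial_H\EE\Phi_T|
&\le C\sum_{j\ge0}(1+|\log t_j|)\,\bpsi(P(t_j))\\
&\le C\sum_{j\ge0}(1+|\log m|+|\log x_j|)\,(x_j\wedge x_j^{-1})^c.
\end{align*}
The sequence $(x_j)$ is geometric with ratio $2^H$, so this is at most
$C(1+|\log m|)$. We conclude as in the proof of
Proposition~\ref{prop:key}.
\end{proof}

\section{Optimality: Periodic drifts}\label{sec:opt}

In this section $Y$ solves \eqref{eq:Y} with a drift denoted by $b$. We
construct drifts whose asymptotic velocity changes sign under a small
change of $H$.

\subsection{Velocity and fluctuations}

\begin{lemma}\label{lem:vel}
For $b\in\mathcal P$ and $H\in\I$, the limit
$\vel=\vel(H,b):=\lim_{t\to\infty}\EE Y_t/t$ exists, and
\begin{equation}\label{eq:fluct}
\Big\|\sup_{t\le T}|Y_t-\vel t|\Big\|_4\le C\,T^{1-\gamma(H)},\qquad T\ge1.
\end{equation}
If $f>0$ is a constant with $b+f\in\mathcal P$, then
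\begin{equation}\label{eq:mob}
cf\le\vel(H,b+f)-\vel(H,b)\le Cf.
\end{equation}
\end{lemma}

\begin{proof}
The flow $\Psi_{s,t}$ of the equation is increasing and commutes with
translation by $2\pi$. Hence
\begin{equation}\label{eq:flow}
|\Psi_{s,t}(y)-y-\Psi_{s,t}(0)|\le2\pi.
\end{equation}
As $\Psi_{s,t}(0)$ has the law of $Y_{t-s}$, we get
$|\EE Y_{t+s}-\EE Y_t-\EE Y_s|\le2\pi$. As for the classical rotation
number, it follows that $\vel$ exists and $|\EE Y_t-\vel t|\le2\pi$.

We next show that
\begin{equation}\label{eq:J}
c\le\EE[J_{s,t}\mid\F_{(s-1)_+}]\le C,\qquad0\le s\le t.
\end{equation}
Since $|a|\le1$, we may suppose $s\ge1$. Write $B=B^\perp+Gh^{s-1,s}$
with $G:=W(u^{s-1,s})/|u^{s-1,s}|^2_{L^2}$. Then $G$ is independent of
$(B^\perp,\F_{s-1})$, and we condition on this pair. The map
$\Psi_{s,t}$ is now fixed, while $Y_s$ is a function of $G$ with
derivative in $[e^{-1},e]$. So $Y_s$ modulo $2\pi$ has a conditional
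density between $c$ and $C$. Now $J_{s,t}=\Psi'_{s,t}(Y_s)$, and
$\Psi'_{s,t}$ is positive and periodic with mean $1$. This proves
\eqref{eq:J}.

The derivative of $\EE Y_t$ with respect to an added constant drift is
$\int_0^t\EE J_{s,t}\,ds$. Thus \eqref{eq:J} implies \eqref{eq:mob}.

For the fluctuations we use the Clark--Ocone formula. If $0\le r<t\le r+1$,
then $|D_rY_t|\le C+k(t-r)$. In the other cases,
\[
D_rY_t=\begin{cases}
J_{r+1,t}D_rY_{r+1}+\int_{r+1}^tJ_{s,t}\,k'(s-r)\,ds,&0\le r<t-1,\\[2pt]
\int_0^tJ_{s,t}\,k'(s-r)\,ds,&r<0.\end{cases}
\]
The function $k'$ has constant sign. By \eqref{eq:J},
$|\EE[D_rY_t\mid\F_r]|$ is thus at most $C(1+k(t-r))$ for $0\le r<t$, and
at most $C|k(t-r)-k(-r)|$ for $r<0$. Hence
$\|Y_t-\EE Y_t\|_4\le C(t+t^{2H})^{1/2}$. With \eqref{eq:flow},
\[
\|Y_t-Y_s-\vel(t-s)\|_4\le C(1+|t-s|)^{1-\gamma(H)}.
\]
Since $4(1-\gamma(H))\ge2$, dyadic chaining gives \eqref{eq:fluct} for
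the supremum over integer times. The oscillations on unit intervals have
bounded fourth moments, so they add at most $CT^{1/4}$.
\end{proof}

\subsection{The velocity in a weak asymmetric potential}

For $N=1$ or $N\ge3$, let
$\beta_N(y):=\cos y+\cos Ny+\cos(N+1)y=\sum_p\widehat\beta_pe^{ipy}$.
Here $p$ and $q$ denote frequencies, and constants may depend on $N$. Set
\begin{align*}
\mathcal A(p,q)&:=\int_{\R_+^2}
\EE\,e^{ipB_x+iq(B_{x+y}-B_x)}\,dx\,dy,\\
\kappa_N(H)&:=-\sum_{p,q\ne0}\widehat\beta_p\,\widehat\beta_{q-p}\,
\widehat\beta_{-q}\;pq\,\mathcal A(p,q).
\end{align*}

\begin{lemma}\label{lem:ratchet}
For small $\varepsilon>0$,
$|\vel(H,\varepsilon\beta_N)-\varepsilon^3\kappa_N(H)|\le C\varepsilon^4$.
Moreover $\vel(\frac12,\varepsilon\beta_N)=0$ and, for
$H\in[\frac12,\frac34]$,
\begin{equation}\label{eq:near}
\big|\vel(H,\varepsilon\beta_N)
-\varepsilon^3\big(\kappa_N(H)-\kappa_N(\tfrac12)\big)\big|
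\le C\varepsilon^4(H-\tfrac12).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Gaussian estimates.}
Let $d\le3$, let $p_1,\dots,p_d$ be real, and let $x_1,\dots,x_d>0$. Set
$s_j:=t-x_1-\dots-x_j$ and
\[
\Xi:=\sum_{j\le d}p_j(B_{s_{j-1}}-B_{s_j}),\qquad
\Q_H:=\EE[e^{i\Xi}\mid\F_{s_d}].
\]
The covariance matrix of the variables $x_j^{-H}(B_{s_{j-1}}-B_{s_j})$
given $\F_{s_d}$ has entries bounded by $1$. Its determinant is at least
$(\chi_H^2/2H)^d$, by successive conditioning. So its smallest eigenvalue
is at least $c$, that is,
\begin{equation}\label{eq:LND}
\operatorname{Var}(\Xi\mid\F_{s_d})\ge c\,\Sigma,\qquad
\Sigma:=\sum_jp_j^2x_j^{2H}.
\end{equation}
Write $\Xi^-:=\EE[\Xi\mid\F_{s_d}]$ and $\Xi^+:=\Xi-\Xi^-$. Then
$\Q_H=\exp(i\Xi^--\frac12\|\Xi^+\|_2^2)$. Differentiating this formula
and using \eqref{eq:Bdot}, we obtain
\begin{equation}\label{eq:Q}
|\Q_H|\le e^{-c\Sigma},\qquad
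\EE|\partial_H\Q_H|\le Ce^{-c\Sigma}\sum_j|p_j|\,x_j^H(1+|\log x_j|).
\end{equation}

\smallskip\noindent\emph{Step 2: Expansion.}
Let $b=\varepsilon\beta_N$. Differentiating
$s\mapsto e^{ip(Y_s+B_t-B_s)}$ gives
\begin{equation}\label{eq:duhamel}
e^{ipY_t}=e^{ipB_t}+ip\,\varepsilon\sum_q\widehat\beta_{q-p}
\int_0^te^{iqY_s}\,e^{ip(B_t-B_s)}\,ds.
\end{equation}
Insert this identity three times in
$\EE b(Y_t)=\varepsilon\sum_{p_1}\widehat\beta_{p_1}\EE e^{ip_1Y_t}$. Call
$p_2,p_3,p_4$ the successive new frequencies, and stop whenever one of
them is zero. The terms coming from $e^{ipB_t}$ in \eqref{eq:duhamel} are
integrals of $\EE\Q_H$ over $\{x_1+\dots+x_d=t\}$. They tend to $0$ as
$t\to\infty$, by \eqref{eq:Q}. The terms with $p_2=0$ cancel under
$p_1\mapsto-p_1$. The terms with $p_3=0$ converge to
$\varepsilon^3\kappa_N(H)$. What remains is $\varepsilon^4$ times a fixed
finite linear combination of the integrals
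\begin{equation}\label{eq:rem}
\int_{x_1+x_2+x_3\le t}\EE\big[e^{ip_4Y_{s_3}}\Q_H\big]\,dx,\qquad
p_1p_2p_3\ne0.
\end{equation}
These are bounded by \eqref{eq:Q}. Since $\vel$ is the Ces\`aro limit of
$\EE b(Y_t)$, the first claim follows.

\smallskip\noindent\emph{Step 3: The neighborhood of $\frac12$.}
For $H=\frac12$ the scale function of $Y$ is the sum of a nonzero linear
function and a periodic one, because $b$ has mean zero. It maps $Y$ to a
martingale, so $\vel(\frac12,b)=0$. Now set
\[
\Delta:=\sup_{p\in\mathbb Z}\ \limsup_{t\to\infty}
\big|\EE e^{ipY^H_t}-\EE e^{ipY_t^{1/2}}\big|\le2.
\]
Since $\Q_{1/2}=\exp(-\frac12\sum p_j^2x_j)$ is deterministic,
\begin{equation}\label{eq:diff}
\big|\EE[e^{iqY^H_s}\Q_H]-\EE[e^{iqY^{1/2}_s}\Q_{1/2}]\big|\le
\EE|\Q_H-\Q_{1/2}|+\Q_{1/2}\big|\EE e^{iqY^H_s}-\EE e^{iqY_s^{1/2}}\big|.
\end{equation}
For $d=1$, an integer $p\neq0$ and $H\le\frac34$, \eqref{eq:Q} gives
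\[
\int_0^\infty\EE|\partial_H\Q_H|\,dx\le C|p|^{-1/H}\log(e|p|)\le C/|p|.
\]
Take expectations in \eqref{eq:duhamel} and use \eqref{eq:diff}. This
yields $\Delta\le C\varepsilon(H-\frac12+\Delta)$, hence
$\Delta\le C(H-\frac12)$ for small $\varepsilon$. By \eqref{eq:Q} and
\eqref{eq:diff}, the integrals \eqref{eq:rem} for $H$ and for $\frac12$
then differ by at most $C(H-\frac12)+o(1)$ as $t\to\infty$. This proves
\eqref{eq:near}.
\end{proof}

\begin{proposition}\label{prop:switch}
Let $H_0\in(0,1)$. There is $c_0>0$ such that, for every small
$\delta>0$, some $b\in\mathcal P$ has the following property: one of the
velocities $\vel(H_0,b)$, $\vel(H_0+\delta,b)$ is nonpositive, and the
other is at least $c_0\delta$. For $H_0=\frac12$ one can take
$b=\varepsilon\beta_1$ with $\varepsilon$ fixed.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:kappa}, $\kappa_1'(\frac12)>0$. So the case
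$H_0=\frac12$ follows from \eqref{eq:near}.

Let $H_0\ne\frac12$. By Lemma~\ref{lem:kappa} we can choose
$\beta=\beta_N$ with $\kappa_N(H_0)\ne0$. For small $\varepsilon$,
\eqref{eq:mob} shows that $f\mapsto\vel(H,\varepsilon(\beta+f))$ has a
unique zero $f_*(H,\varepsilon)$ in $[-3,3]$, and has slopes between
$c\varepsilon$ and $C\varepsilon$. By Lemma~\ref{lem:ratchet},
$|f_*(H_0,\varepsilon)|$ is comparable to $\varepsilon^2$. Fix a small
$\varepsilon_2$, and then $\varepsilon_1>0$ such that
$|f_*(H_0,\varepsilon)|\le\frac12|f_*(H_0,\varepsilon_2)|$ for all
$\varepsilon\le\varepsilon_1$.

Let $H_1:=H_0+\delta$ and $r:=2^{1/H_1-1/H_0}<1$. The sequence
$r^j\varepsilon_2$ falls below $\varepsilon_1$ in $O(1/\delta)$ steps.
Hence some $\varepsilon\in[\varepsilon_1,\varepsilon_2]$ satisfies
\[
|f_*(H_0,\varepsilon)-f_*(H_0,r\varepsilon)|\ge2c'\delta,
\]
with $c'>0$ independent of $\delta$. The number $f_*(H_1,\varepsilon)$ is
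at distance at least $c'\delta$ from one of these two values. Let $f$ be
the midpoint between $f_*(H_1,\varepsilon)$ and that value.

If the value is $f_*(H_0,\varepsilon)$, take $b:=\varepsilon(\beta+f)$.
Otherwise take $b(y):=2^{1/H_1-1}\varepsilon(\beta(2y)+f)$. In this case,
considering the process $2Y_{2^{-1/H}t}$ shows that
\[
\vel(H,b)=2^{1/H-1}\,\vel\big(H,\,2^{1/H_1-1/H}\varepsilon(\beta+f)\big).
\]
The amplitude on the right is $\varepsilon$ for $H=H_1$ and
$r\varepsilon$ for $H=H_0$. In both cases $b\in\mathcal P$ if
$\varepsilon_2$ is small, and the two velocities have opposite signs and
modulus at least $c_0\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:opt}}

(a) Let $\gamma:=\gamma(H_0)$ and $\delta:=A\lambda^\gamma$, and let $b$
be given by Proposition~\ref{prop:switch}. Note that
$\lambda^{-\delta}\to1$ as $\lambda\to0$. By \eqref{eq:fluct} there is
$C_0$, independent of $A$, such that for small $\lambda$ and for both
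Hurst parameters the event
\[
\sup_{t\le3/\lambda}|Y_t-\vel t|<C_0\lambda^{\gamma-1}
\]
has probability at least $0.9$. Choose $m\in2\pi\mathbb N$ between
$C_0\lambda^{\gamma-1}$ and $2C_0\lambda^{\gamma-1}$, and
$A:=30C_0/c_0$.

For the parameter with $\vel\le0$, the event implies $\tau>3/\lambda$.
Thus $P(1/\lambda)\le0.1$ and $\Lap\le0.1+e^{-3}<0.15$. For the other
parameter, $\vel/(10\lambda)\ge3C_0\lambda^{\gamma-1}$, and the event
implies $\tau\le1/(10\lambda)$. Thus $P(1/\lambda)\ge0.9$ and
$\Lap\ge0.9\,e^{-0.1}>0.8$. Finally, $X:=Y+1-m$ solves \eqref{eq:SDE}
with $x_0=1-m$ and drift $b(\cdot-1)\in\mathcal P$.

\medskip
(b) Take $b(y):=\varepsilon\beta_1(y)-(1+y^2)^{-1/2}$, with $\varepsilon$
as in Proposition~\ref{prop:switch}, and $m=1$. For $H=\frac12$ the
derivative of the scale function is comparable to $y^{-2}$ at $-\infty$.
Hence $\PP(\tau^{1/2}<\infty)<1$. Since
$\Lap_H(0+)=\PP(\tau^H<\infty)$, it suffices to prove that
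$\tau^H<\infty$ a.s. for $H\in(\frac12,\frac34)$ close to $\frac12$.

By \eqref{eq:mob} there is $f>0$ such that $b_1:=\varepsilon\beta_1-f$
has positive velocity. Let $\Psi$ be the flow of $b_1$ and
$\xi_t:=\inf_{-\infty<s\le t}\Psi_{s,t}(0)$. By \eqref{eq:fluct} and
\eqref{eq:flow}, the probability that $\Psi_{s,t}(0)<0$ for some
$s\in[t-j-1,t-j]$ is $O(j^{4H-4})$. By the Borel--Cantelli lemma, $\xi_t$
is a.s. finite.

Choose $y_1>0$ with $b\ge b_1$ on $(-\infty,-y_1]$. If $Y_t<-y_1$,
compare $Y$ with the flow $\Psi$ from its last visit to $-y_1$. This
gives $Y_t\ge\xi_t-y_1-2\pi$, which also holds when $Y_t\ge-y_1$.
Therefore
\[
Y_{j+1}\ge B_{j+1}-B_j+\xi_j-y_1-2\pi-2,\qquad j\in\mathbb N.
\]
The right-hand side is a stationary ergodic sequence, being a function of
the shifted increments of $W$. Given $\F_j$ it is a nondegenerate
Gaussian variable, so it exceeds $1$ with positive probability. It thus
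a.s. exceeds $1$ for some $j$.\qed

\section{Conclusion and perspectives}

Under (H1)--(H2), the distribution function and the Laplace transform of
the first passage time are locally Lipschitz in the Hurst parameter on
$(0,1)$. Among bounds that are uniform in the initial condition and
depend on the drift only through $|\tb|_\infty$ and $|\tb'|_\infty$, the
optimal long time exponent is $\frac12\wedge(1-H)$.

Two points are not settled. For $H>\frac12$, our upper and lower bounds
differ by a factor $\sqrt{\log(1/\lambda)}$. Also, the initial condition
in Theorem~\ref{th:opt}(a) depends on $\lambda$. For a fixed initial
condition, Theorem~\ref{th:opt}(b) shows that the Lipschitz constant can
blow up, but gives no rate. An extension to higher dimensions would need
a substitute for the positivity of $J_{s,t}$.

\appendix
\section{On the coefficients $\kappa_N$}\label{app}

\begin{lemma}\label{lem:kappa}
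One has $\kappa_1'(\frac12)=8-\frac{16}3\log2>0$. If $H\ne\frac12$, then
$\kappa_N(H)\ne0$ for all large $N$.
\end{lemma}

\begin{proof}
We have $\mathcal A(p,q)=\mathcal A(q,p)=\mathcal A(-p,-q)$. Listing the
frequencies gives
\begin{align*}
\kappa_1&=\mathcal A(1,-1)-4\mathcal A(1,2),\\
2\kappa_N&=N\mathcal A(1,-N)-(N+1)\mathcal A(1,N+1)
-N(N+1)\mathcal A(N,N+1)\qquad(N\ge3).
\end{align*}
Set $A_j:=\int_0^\infty x^je^{-x^{2H}/2}dx$. The differentiations and
limits under the integral sign below are justified by \eqref{eq:LND}.

\smallskip\noindent\emph{The derivative at $\frac12$.}
The substitution $(x,y)=(r(1-u),ru)$ gives
\[
\kappa_1=A_1\int_0^1\big(Q_1^{-1/H}-4Q_2^{-1/H}\big)\,du,
\]
where $Q_1:=2u^{2H}+2(1-u)^{2H}-1$ and $Q_2:=2+2u^{2H}-(1-u)^{2H}$. At
$H=\frac12$ one has $A_1=4$, $Q_1=1$ and $Q_2=1+3u$, so the integral
vanishes. At this point,
$\partial_H(Q^{-1/H})=4Q^{-2}\log Q-2Q^{-3}\dot Q$, with
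\[
\dot Q_1=4u\log u+4(1-u)\log(1-u),\qquad
\dot Q_2=4u\log u-2(1-u)\log(1-u).
\]
Thus $\partial_H\int Q_1^{-1/H}=4$. Integration by parts gives
\begin{gather*}
\int_0^1\frac{\log(1+3u)}{(1+3u)^2}\,du=\frac14-\frac{\log2}6,\qquad
\int_0^1\frac{u\log u}{(1+3u)^3}\,du=\frac1{24}-\frac{\log2}9,\\
\int_0^1\frac{(1-u)\log(1-u)}{(1+3u)^3}\,du=\frac{\log2}{36}-\frac1{24}.
\end{gather*}
Hence $\partial_H\int Q_2^{-1/H}=\frac12+\frac13\log2$, and the first
claim follows.

\smallskip\noindent\emph{Large $N$.}
Let $|q|\to\infty$ and $\epsilon_q:=|q|^{1-1/H}+|q|^{-1}$. Rescaling $y$
gives
\[
|q|^{1/H}\mathcal A(1,q)=\int_{\R_+^2}
\exp\Big(-\tfrac12\big(x^{2H}+y^{2H}
+\operatorname{sgn}(q)\,\theta_q\big)\Big)dx\,dy,
\]
where
$\theta_q:=|q|\big((x+|q|^{-1/H}y)^{2H}-x^{2H}\big)-|q|^{-1}y^{2H}$.
Pointwise,
\[
\theta_q=2H|q|^{1-1/H}x^{2H-1}y-|q|^{-1}y^{2H}+o(\epsilon_q).
\]
Moreover $|\theta_q|\le C\epsilon_q(x^{2H-1}y+y^{2H})$, and
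$|\theta_q|\le(1-c)(x^{2H}+y^{2H})$ by \eqref{eq:LND}. Since
$2HA_{2H-1}=2$ and $A_{2H}=A_0/H$, dominated convergence yields
\[
|q|^{1/H}\mathcal A(1,q)=A_0^2-\operatorname{sgn}(q)
\Big(A_1|q|^{1-1/H}-\frac{A_0^2}{2H|q|}\Big)+o(\epsilon_q).
\]
Also $N^{2/H}\mathcal A(N,N+1)=\mathcal A(1,1+1/N)\to\mathcal A(1,1)=A_1$.
Substituting these expansions, we obtain
\[
2N^{1/H-1}\kappa_N=A_1N^{1-1/H}-A_0^2\,N^{-1}+o(\epsilon_N).
\]
For $H\ne\frac12$ the two powers of $N$ differ, so one term dominates.
\end{proof}

\end{document}
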